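# The bisection width of a random cubic graph lies between 0.1124n and 0.132n

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G(n,3)$ be a uniformly random cubic graph on $n$ vertices. The bisection width $\operatorname{bw}(G)$ is the least number of edges between two halves of the vertex set. Lichev and Mitsche [3] proved that asymptotically almost surely (a.a.s.)
$$0.103295\,n\le \operatorname{bw}(G(n,3))\le 0.139822\,n .$$
This improved the lower bounds $n/11$ of Bollobás [1] and $0.10101n$ of Kostochka and Melnikov [2], and the upper bound $0.16226n$ of Lyons [4]. To our knowledge these were the best bounds so far. Gaspers [5] quotes both in November 2026 and extends the upper one to all subcubic graphs. Statistical physics predicts a value near $0.114n$ [6].

**Theorem 1.** *A.a.s.* $\;0.1124\,n\le \operatorname{bw}(G(n,3))\le 0.132\,n$.

The main result is the lower bound, which closes more than four fifths of the gap to the prediction. The upper bound is a short complement. It refines the construction of [3] and falls just below the non-rigorous Monte Carlo value $0.132248n$ reported there. We have not compared it with what might be extracted from recent local algorithms for the related maximum cut problem [17].

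The lower bound comes from a new comparison inequality, valid in every degree. In the configuration model, $n$ vertices carry $d$ half-edges each, and $G$ is a uniform perfect matching of the half-edges. For $\sigma\in\{+,-\}^n$ and a half-edge $i$, let $\sigma(i)$ be the sign of its vertex. Let $\operatorname{cut}_G(\sigma)$ count the edges whose ends have different signs.

A *labelling* $\xi$ gives each half-edge a label in $\{+,-,0\}$, and we put $\operatorname{cost}_\xi(\sigma)=\#\{i:\xi(i)=-\sigma(i)\}$.

**Theorem 2.** *Fix $d\ge3$, $w\in(0,1)$ and $x>0$. For $a\in[-1,1]$ put*
$$q_\pm(a)=1\pm a,\qquad q_0(a)=x,\qquad Q(a)=(2+x)^2-2(1-w)(1-a^2).$$
*For any nonempty deterministic sets $\mathcal S=\mathcal S_n\subseteq\{+,-\}^n$,*
$$\mathbb E\,w^{\min_{\mathcal S}\operatorname{cut}_G}\le e^{o(n)}\max_{|a|\le1}\;Q(a)^{-dn/2}\sum_{\xi}\Big(\prod_i q_{\xi(i)}(a)\Big)\,w^{\min_{\mathcal S}\operatorname{cost}_\xi}.$$

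**The idea.** We use the interpolation method [7, 8, 9], replacing edges by labels. The three labels come from the zero-temperature cavity method [10].

In a partly built graph, let $\pi_\pm$ be the fractions of unmatched half-edges that have sign $\pm$ in every optimal $\sigma$. A random new edge raises the optimum with probability at least about $2\pi_+\pi_-$, whereas labels detect only the means of $\pi_+$ and $\pi_-$. For maximum cut the corresponding expression $\pi_+^2+\pi_-^2$ is convex, and interpolation works [11]. For bisection it is not convex. We show that, after a small perturbation, $\pi_+$ and $\pi_-$ are nonnegatively correlated up to a small error.

Working at a maximum point of a perturbed free energy is Mourrat's idea for non-convex Gaussian spin glasses [12]. Fine hierarchies of levels also appear in the recent proofs of the Mézard–Parisi formula by Panchenko [13] and by OpenAI. The latter, as summarized in [14], also uses a shift by one level. We use no result from these papers.

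## 2. Three lemmas on nested means

Fix $0<y<Y$ and an integer $L\ge3$ with $\delta:=(Y-y)/(L-1)\le1$. Put $y_l=y+(l-1)\delta$ for $1\le l\le L$. The letter $K$ denotes constants that may depend on $y$ and $Y$, but **not on $L$** or on the probability space.

Take a finite probability space with a filtration $\mathcal F_0\subseteq\dots\subseteq\mathcal F_L$, where $\mathcal F_0$ is trivial. The *nested means* of an $\mathcal F_L$-measurable variable $X$ are defined by
$$X_L=X,\qquad e^{-y_lX_{l-1}}=\mathbb E\big[e^{-y_lX_l}\mid\mathcal F_{l-1}\big].\tag{1}$$
They are monotone in $X$ and commute with adding constants.

For $s>0$ let $\phi_s(t)=(1-e^{-st})/(1-e^{-s})$, an increasing bijection of $[0,1]$. If $s<s'$, then $\phi_s=\Gamma\circ\phi_{s'}$, where
$$\Gamma(r)=\frac{1-\big(1-(1-e^{-s'})r\big)^{s/s'}}{1-e^{-s}}.$$
By the binomial series, $\Gamma(r)=\mathbb E\,r^J$ for some positive integer random variable $J$. Hence $\Gamma$ is increasing, and for $r,r'\in[0,1]$,
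$$\Gamma(r+r')\ge\Gamma(r)+\Gamma(r')\ \text{ if } r+r'\le1,\qquad \Gamma(rr')\ge\Gamma(r)\Gamma(r').\tag{2}$$
The second inequality is Chebyshev's association inequality, since $r^J$ and $r'^J$ are both nonincreasing in $J$.

**Lemma 3.** *If $f,m,m'$ are $\{0,1\}$-valued and $f\ge m+m'$, then*
$$1-e^{-yf_0}\ge(1-e^{-ym_0})+(1-e^{-ym'_0}).$$

*Proof.* The inequality $\phi_s(f_l)\ge\phi_s(m_l)+\phi_s(m'_l)$ holds for $(s,l)=(y_L,L)$. It passes from $(y_l,l)$ to $(y_l,l-1)$ by (1), and from there to $(y_{l-1},l-1)$ by (2). So it holds for $(y_1,0)$. ∎

In the next two lemmas, $u,v\in[0,1]$ and $z\in[0,2]$ are random variables, and
$$D_l=z_l-u_l-v_l.$$

**Lemma 4.** *Let $m=\min(u,v)$ and $\Delta=\delta+\max_{2\le l<L}\mathbb E|D_l|$. Then*
$$1-e^{-ym_0}\ \ge\ \frac{1-e^{-yu_0}-e^{-yv_0}+e^{-yz_0}}{1-e^{-y}}-\frac yY-K\Delta .$$

*Proof.* First treat $u,v\in[0,1]$, $z\in[0,2]$, $\mu\in[0,1+1/Y]$ and $s\in[y,Y]$ as real variables, and put $D=z-u-v$. Define $C_s$ by $\phi_s(C_s)=\phi_s(u)\phi_s(v)$. This is Frank's copula [15]. We have $C_s\le\min(u,v)$, and (2) shows that $C_s$ is nondecreasing in $s$. Set
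$$R_s=e^{-s\mu}-1+\frac{1-e^{-su}-e^{-sv}+e^{-sz}}{1-e^{-s}}
=e^{-s\mu}-e^{-sC_s}+\frac{e^{-sz}-e^{-s(u+v)}}{1-e^{-s}}.$$
Taking divided differences of the exponential gives
$$R_s=h_s\,(C_s-\mu+k_sD),$$
where $h_s>0$ and $k_s$ are smooth functions of all five variables on their compact domain. Since $C_s\le C_{s+\delta}$, we get $R_s\le(h_s/h_{s+\delta})R_{s+\delta}+K\delta|D|$. Taking positive parts,
$$R_s^+\le(1+K\delta)R_{s+\delta}^++K\delta|D|.\tag{3}$$

Now return to random variables. Let $\mu=m+1/Y$, and for $0\le l<L$ put
$$r_l=\mathbb E\,R^+_{y_{l+1}}(\mu_l,u_l,v_l,z_l).$$
From $e^{-Ym}\le e^{-Yu}+e^{-Yv}$ and $\log2<1$ we obtain $\mu_{L-1}\ge\min(u_{L-1},v_{L-1})$. Hence $r_{L-1}\le K\,\mathbb E|D_{L-1}|$.

By (1), the value of $R_{y_l}$ at the level-$(l-1)$ variables is the conditional expectation of its value at the level-$l$ variables. Jensen's inequality and (3) therefore give
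$$r_{l-1}\le(1+K\delta)r_l+K\delta\,\mathbb E|D_l|\qquad(1\le l<L).$$
As $(L-1)\delta\le Y$ and $|D_1|\le2$, it follows that $r_0\le K\Delta$. Finally, $e^{-ym_0}-e^{-y\mu_0}\le y/Y$. ∎

The last lemma controls $D_l$ by comparing two adjacent levels.

**Lemma 5.** *Let $2\le l<L$, $b=y_{l+1}$, $\rho=y_l/b$, and $(U,V,Z)=(e^{-bu_l},e^{-bv_l},e^{-bz_l})$. For $s,s',t,t'\ge0$ put $X=-y_l^{-1}\log B$, where*
$$B=(1+s'U+t'V+s't'Z)^\rho+s(U+t'Z)^\rho+t(V+s'Z)^\rho+stZ^\rho .$$
*Let $\partial_1=\partial_{s'}-\partial_s$ and $\partial_2=\partial_{t'}-\partial_t$, with all derivatives evaluated at the origin. Then*
$$\mathbb E D_l^2\le K\big(\delta+\delta^{-1}|\partial_1\partial_2X_0|\big).$$

*Proof.* At the origin $B=1$. We have $|\partial_1B|=|\rho U-U^\rho|\le K\delta$, and likewise $|\partial_2B|\le K\delta$. Also
$$\frac{\partial_1\partial_2B}{y_l}=\frac Zb\big(1-e^{\delta u_l}-e^{\delta v_l}\big)-\frac{\delta}{b^2}UV+\frac{Ze^{\delta z_l}}{b-\delta}.$$
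Expand in $\delta$ and use $UV=Ze^{bD_l}$. Up to an error $K\delta^2$, the right side equals
$$-\frac{\delta Z}{b^2}\big(e^{bD_l}-1-bD_l\big).$$
Consequently
$$|\partial_1X|,\ |\partial_2X|\le K\delta,\qquad \partial_1\partial_2X\ge \delta D_l^2/K-K\delta^2 .$$

Since $X=0$ at the origin, differentiating (1) shows that $(\partial_1X_j)_j$ and $(\partial_2X_j)_j$ are martingales, and that
$$\partial_1\partial_2X_0=\mathbb E\,\partial_1\partial_2X-\sum_{j=1}^L y_j\,\mathbb E\operatorname{Cov}(\partial_1X_j,\partial_2X_j\mid\mathcal F_{j-1}).$$
By Cauchy–Schwarz and orthogonality of martingale increments, the sum is at most $Y\|\partial_1X\|_2\|\partial_2X\|_2\le K\delta^2$ in absolute value. The lemma follows. ∎

## 3. Proof of Theorem 2

Put $y=\log(1/w)$ and $c=1-w$. Fix $\gamma\in(0,1)$ and $\lambda>1$. We will choose $Y$ and then $L$ large, both independently of $n$.

In this section $K$ may also depend on $d,x,\gamma,\lambda$, but still not on $L$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and may depend on $L$.

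### Step 1. A generating function

Let $M$ be a partial matching of the half-edges, and call the unmatched half-edges *free*. For labellings $\xi_1,\dots,\xi_L$ of the free half-edges put
$$H_L(\xi_1,\dots,\xi_L)=\min_{\sigma\in\mathcal S}\Big(\operatorname{cut}_M(\sigma)+\sum_{l=1}^L\operatorname{cost}_{\xi_l}(\sigma)\Big).$$

A *weight vector* $\theta$ has $2L+1$ nonnegative coordinates: $\theta_{1,+},\theta_{1,-},\theta_{1,0}$, and $\theta_{l,\pm}$ for $2\le l\le L$. We set $\theta_{l,0}=1$ for $l\ge2$. All weight vectors below are bounded and have $\theta_{1,0}$ bounded away from zero.

Given a weight vector $\theta^i$ for each free half-edge $i$, define
$$e^{-y_lH_{l-1}(\xi_1,\dots,\xi_{l-1})}=\sum_{\xi_l}\Big(\prod_i\theta^i_{l,\xi_l(i)}\Big)e^{-y_lH_l(\xi_1,\dots,\xi_l)},\qquad W_M=e^{-yH_0}.\tag{4}$$
Note that $W_M$ is linear in the level-one weights of each free half-edge. We need the following regularity property.

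**(R)** *Every partial derivative of $W_M$ of order at most three in the coordinates of the $\theta^i$ is $O(W_M)$, uniformly in $M$.*

To prove it, we show by backward induction that the derivatives of $H_l$ of orders one to three are $O(1)$. Such a derivative involves at most three half-edges, and changing one label changes $H_l$ by at most one. So, by the induction hypothesis, the derivative of a summand in (4) is $O(1)$ times the summand in which these half-edges have $\xi_l$-label $0$. The derivative of the sum is thus $O(1)$ times the sum. Taking logarithms completes the induction.

Let $N_k=dn-2k$, and let $k_1$ be the largest $k$ with $N_k\ge\gamma n$. Write $\mathbb E_k$ for the average over matchings $M$ with $k$ edges. With all $\theta^i$ equal to $\theta$, put
$$W_k(\theta)=\mathbb E_kW_M,\qquad \mathcal W(\theta)=\sum_{k=0}^{k_1}W_k(\theta).$$
By (R), $\nabla\log\mathcal W=O(n)$. Moreover, $\log\mathcal W$ is convex in the logarithms of the coordinates of $\theta$. This follows from (4) by induction, since a sum of log-convex functions is log-convex.

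### Step 2. Factorization at a maximum point

Define the weight vector $\bar\theta(a)$ by $\bar\theta_{1,\alpha}(a)=\lambda q_\alpha(a)/\sqrt{Q(a)}$ and $\bar\theta_{l,\pm}(a)=0$ for $l\ge2$. Let $\varepsilon=n^{-1/4}$. Choose $(a,\tau)\in[-1,1]\times[\varepsilon,3\varepsilon]^{2L+1}$ maximizing
$$\log\mathcal W(\bar\theta(a)+\tau)-n\varepsilon^{-2}\|\tau-2\varepsilon\mathbf 1\|_2^2,\tag{5}$$
and from now on let $\theta=\bar\theta(a)+\tau$. Our goal is to show that $\mathcal W(\theta)=O(W_0(\theta))$.

As $\tau$ varies, the first term of (5) changes by $O(n\varepsilon)$, while the penalty is at least $n$ on the boundary of the box. So $\tau$ is interior for large $n$, and $\nabla^2\log\mathcal W(\theta)\preceq2n\varepsilon^{-2}I$. Convexity in the logarithms gives the opposite bound
$$\nabla^2\log\mathcal W(\theta)\succeq-\operatorname{diag}\big(\theta_r^{-1}\partial_r\log\mathcal W\big)\succeq-O(n/\varepsilon)I.$$
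Every entry of this Hessian is therefore $o(n^2)$. With $g=n^{-1}\nabla\log\mathcal W(\theta)$, we get, for all coordinates $r,r'$,
$$\frac{\partial_r\partial_{r'}\mathcal W(\theta)}{n^2\mathcal W(\theta)}=g_rg_{r'}+o(1).\tag{6}$$

Abbreviate $g_\alpha=g_{1,\alpha}$. Since $W_k$ is homogeneous of degree $N_k$ in the level-one weights,
$$\nu:=\sum_\alpha\theta_{1,\alpha}g_\alpha=\sum_{k=0}^{k_1}\frac{N_k}n\,\frac{W_k(\theta)}{\mathcal W(\theta)}\in[\gamma,d].\tag{7}$$
Changing a label from $0$ to $\pm$ raises $H_L$ by $0$ or $1$, so $wg_0\le g_\pm\le g_0$. We may thus write
$$g_\pm=g_0(1-c\pi_\mp),\qquad \pi_\pm\in[0,1].$$
By (7), $g_0$ is bounded away from zero, and $g_0\le d(2+x)/x$.

For distinct free half-edges $i,j$, let $W_M^{ij}(\theta',\theta'')$ be $W_M$ computed with weights $\theta'$ at $i$, $\theta''$ at $j$, and $\theta$ elsewhere. Put
$$S(\theta',\theta'')=\frac1{n^2\mathcal W(\theta)}\sum_{k=0}^{k_1}\mathbb E_k\sum_{i\ne j}W_M^{ij}(\theta',\theta'').$$
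Unless stated otherwise, $S$ and its derivatives are evaluated at $\theta'=\theta''=\bar\theta(a)$.

Expand the left side of (6) as a sum over pairs $(i,j)$. By (R), the terms with $i=j$ contribute $O(1/n)$, and resetting the weights of $i$ and $j$ to $\bar\theta(a)$ changes the rest by $O(\varepsilon)$. Hence
$$\partial'_r\partial''_{r'}S=g_rg_{r'}+o(1).\tag{8}$$
Linearity in the level-one weights now gives $\partial_r'S=\nu g_r+o(1)$, $\partial''_{r'}S=\nu g_{r'}+o(1)$ and $S=\nu^2+o(1)$. Therefore
$$\partial'_r\partial''_{r'}\log S=o(1).\tag{9}$$

### Step 3. The cost of one more edge

Use (4) with $l=1$ to write $S$ as a sum over $(M,i,j,\xi_1)$. Choose this tuple with probability proportional to its term. Then choose $\xi_2,\dots,\xi_L$ successively, each with probability proportional to its summand in (4). In particular, $\xi_l(i)=\xi_l(j)=0$ for $l\ge2$. For $l\ge1$, let $\mathcal F_l$ be generated by $(M,i,j,\xi_1,\dots,\xi_l)$.

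Comparing (1) with (4) gives the following rule. Adding a random variable $X$ to $H_L$ adds $X_l$ to $H_l$ for $l\ge1$, and multiplies $S$ by $e^{-yX_0}$.

Let $u$, $v$ and $z$ be the increases of $H_L$ caused, respectively, by an extra label $+$ at $i$, by an extra label $-$ at $j$, and by both. Then $u,v\in\{0,1\}$ and $z\in\{0,1,2\}$.

Fix $2\le l<L$, and change four weights from zero to
$$\theta'_{l,+}=s,\qquad\theta'_{l+1,+}=s',\qquad\theta''_{l,-}=t,\qquad\theta''_{l+1,-}=t'.$$
Suppose $ss'=tt'=0$, so that neither half-edge can receive two new labels. This case determines all the derivatives in Lemma 5. Sum in (4) over $\xi_{l+1}$ and then over $\xi_l(i),\xi_l(j)$. The effect is to multiply $e^{-y_lH_l}$ by exactly the quantity $B$ of Lemma 5, whose four terms correspond to the four possible values of $(\xi_l(i),\xi_l(j))$.

So $S$ is multiplied by $e^{-yX_0}$, with $X$ as in that lemma. By (9), $\partial_1\partial_2X_0=o(1)$, and Lemma 5 gives
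$$\mathbb E D_l^2\le K\delta+o(1)\qquad(2\le l<L).\tag{10}$$

Put $S_{\alpha\beta}=\partial'_{1,\alpha}\partial''_{1,\beta}S$, so that $S=\sum_{\alpha,\beta}\bar\theta_{1,\alpha}\bar\theta_{1,\beta}S_{\alpha\beta}$. Since $S_{\alpha\beta}\le S_{00}$, the event $\{\xi_1(i)=\xi_1(j)=0\}$ has probability at least $(x/(2+x))^2$.

**From now on, condition on this event.** It belongs to $\mathcal F_1$, so nested means at levels $l\ge1$ are unchanged, and (10) still holds with a larger $K$. In the conditioned space, adding $X$ to $H_L$ multiplies $S_{00}$ by $e^{-yX_0}$. Thus (8) gives, up to errors $o(1)$,
$$e^{-yu_0}=\frac{S_{+0}}{S_{00}}=1-c\pi_-,\qquad e^{-yv_0}=\frac{S_{0-}}{S_{00}}=1-c\pi_+,$$
$$e^{-yz_0}=\frac{S_{+-}}{S_{00}}=(1-c\pi_-)(1-c\pi_+).$$
For $m=\min(u,v)$, Lemma 4 and (10) yield
$$1-e^{-ym_0}\ge c\pi_+\pi_--y/Y-K\sqrt\delta-o(1).$$

All costs are integers. Hence $m$ is the indicator that every minimizer in the definition of $H_L$ has $(\sigma(i),\sigma(j))=(-,+)$. Let $m'$ be the corresponding indicator for $(+,-)$. Exchanging $i$ and $j$ shows that $m'_0=m_0$.

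Let $f$ be the increase of $H_L$ caused by adding the edge $ij$. It is the indicator that every minimizer has $\sigma(i)\ne\sigma(j)$, so $f\ge m+m'$. By Lemma 3 and $S_{00}=g_0^2+o(1)$,
$$S_{00}e^{-yf_0}\le g_0^2\big(1-2c\pi_+\pi_-+2y/Y+K\sqrt\delta\big)+o(1).\tag{11}$$

On the other hand, joining two random free half-edges of a uniform $k$-edge matching gives a uniform $(k+1)$-edge matching. Hence, with all terms evaluated at $\theta$,
$$S_{00}e^{-yf_0}=\sum_{k=0}^{k_1}\frac{N_k(N_k-1)}{n^2}\frac{W_{k+1}}{\mathcal W}\ \ge\ \sum_{k=1}^{k_1}\frac{N_k^2}{n^2}\frac{W_k}{\mathcal W}\ \ge\ \nu^2-d^2\frac{W_0}{\mathcal W}.\tag{12}$$
The last step uses (7) and Jensen's inequality.

### Step 4. Maximality in $a$

Keep $g$ fixed, and for $b\in[-1,1]$ put
$$\psi(b)=\frac{\sum_\alpha g_\alpha q_\alpha(b)}{\sqrt{Q(b)}}=\frac{A_0+A_1b}{\sqrt{Q(0)+2cb^2}},$$
where $A_0=g_++g_-+xg_0>0$ and $A_1=g_+-g_-$.

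At the maximizer, the derivative of (5) in $a$ is $n\lambda\psi'(a)$. So $a$ satisfies the first-order condition for a maximum of $\psi$ on $[-1,1]$, one-sided if $a=\pm1$. Now $\psi'(b)$ has the sign of $A_1Q(0)-2cA_0b$, which decreases in $b$. Therefore $a$ is a global maximizer of the positive function $\psi$.

Choose $b\in[-1,1]$ and $\kappa\ge0$ with $\pi_\pm=\kappa(1\pm b)$. Put $\Sigma=2+x$ and $\Pi=2c(1-b^2)$. Then
$$\frac{\psi(b)^2}{g_0^2}=\frac{(\Sigma-\kappa\Pi)^2}{\Sigma^2-\Pi}=1-\kappa^2\Pi+\frac{\Pi(1-\kappa\Sigma)^2}{\Sigma^2-\Pi}\ \ge\ 1-2c\pi_+\pi_-.$$
By (7), $\lambda\psi(a)=\nu+o(1)$. It follows that
$$g_0^2(1-2c\pi_+\pi_-)\le\nu^2/\lambda^2+o(1).\tag{13}$$

### Step 5. Conclusion

Combining (11), (12) and (13) gives
$$d^2\,\frac{W_0(\theta)}{\mathcal W(\theta)}\ge\gamma^2(1-\lambda^{-2})-\Big(\frac{d(2+x)}x\Big)^2\Big(\frac{2y}Y+K\sqrt\delta\Big)-o(1).$$
Choose $Y$, and then $L$, so large that the right side is bounded below by a positive constant for large $n$. Then $\mathcal W(\theta)=O(W_0(\theta))$. By maximality in (5) and by (R),
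$$W_{k_1}(\bar\theta(0))\le\mathcal W(\bar\theta(0))\le e^{o(n)}\mathcal W(\theta)\le e^{o(n)}W_0(\bar\theta(a)).$$
Here $W_0(\bar\theta(a))$ is exactly $\lambda^{dn}$ times the expression being maximized in Theorem 2.

To bound the left side from below, complete $M$ uniformly to a perfect matching $G$. With only level-one labels present, $H_L\le\min_{\mathcal S}\operatorname{cut}_G+N_{k_1}$. Since $\sum_\alpha\bar\theta_{1,\alpha}(0)\ge1$,
$$W_{k_1}(\bar\theta(0))\ge w^{\gamma n+2}\,\mathbb E\,w^{\min_{\mathcal S}\operatorname{cut}_G}.$$
As $\gamma>0$ and $\lambda>1$ were arbitrary, Theorem 2 follows. ∎

## 4. The lower bound in Theorem 1

Apply Theorem 2 with $d=3$, $w=1/3$, $x=0.45$, and $\mathcal S$ the set of balanced sign vectors. For balanced $\sigma$ and $h>0$ we have $\prod_vh^{\sigma(v)}=1$. Insert this factor and then maximize over each vertex separately. This bounds the sum over $\xi$ by $V(a)^n$, where
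$$V(a)=\inf_{h>0}\sum_{i+j+k=3}\binom3{i,j,k}q_+^iq_-^jx^k\max(hw^j,h^{-1}w^i).$$
We claim that
$$V(a)^2\le0.78115\,Q(a)^3\qquad(|a|\le1).\tag{14}$$

By symmetry assume $a\ge0$. Split the sum at $h=1$ into the parts $Z_+,Z_-,Z_0$ with $i>j$, $i<j$ and $i=j$. Then
$$Z_\pm=(2+3x)(1\pm a)^2+3x^2(1\pm a),\qquad Z_0=x^3+2x(1-a^2).$$
With $Z=Z_++Z_-+Z_0$ and $T=Z_+-Z_--Z_0$, we have exactly
$$Z=8.906125+5.8a^2,\qquad T=0.9a^2+14.615a-0.991125,\qquad Q=\tfrac{5603}{1200}+\tfrac43a^2 .$$
For $1/3\le h^2\le1$, the sum defining $V$ equals $\frac12\big(h(Z+T)+h^{-1}(Z-T)\big)$.

**Case $T>Z/2$.** Taking $h^2=1/3$ gives $V^2\le\frac34Z^2$. The ratio $Z^2/Q^3$ increases with $a^2$, because $11.6Q>4Z$, and it equals $1$ at $a=1$. So (14) holds.

**Case $T\le Z/2$.** Put $T^+=\max(T,0)$. Taking $h^2=(Z-T^+)/(Z+T^+)$ gives $V^2\le Z^2-(T^+)^2$. Expanding the polynomials,
$$0.78115\,Q^3-Z^2\ge0.1965-35.2a^2-14.2a^4,$$
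which is positive for $a\le0.07$. For $a\ge0.07$ we have $T\ge14.615a-0.9868>0$, and so
$$0.78115\,Q^3-Z^2+T^2\ge F(a):=1.17-28.845a+178.39a^2-14.2a^4.$$
On $[0,0.1]$,
$$F(a)\ge1.17-\frac{28.845^2}{4\cdot178.39}-0.00142>0.002.$$
On $[0.1,1]$ we have $F'(a)\ge299a-28.845>0$. This proves (14).

By Theorem 2, (14) and Markov's inequality,
$$\mathbb P\big(\operatorname{bw}(G)\le0.1124n\big)\le e^{o(n)}\big(3^{0.2248}\cdot0.78115\big)^{n/2}.$$
This is exponentially small, because $0.2248\log3<0.24697$ and $-\log0.78115>0.24698$. The configuration model is simple with probability bounded away from zero, so the bound also holds for uniform simple cubic graphs. ∎

## 5. The upper bound in Theorem 1

We use the following result of Csóka, Gerencsér, Harangi and Virág [16]. The 3-regular tree carries an automorphism-invariant centred Gaussian process $(X_v)$ with unit variances and $\sum_{u\sim v}X_u=2\sqrt2X_v$. This process is a limit in distribution of linear factors of i.i.d. Gaussians. Its correlations at distances one and two are $2\sqrt2/3$ and $5/6$.

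As in [3, 4], truncate these factors to a finite radius and apply them to $G(n,3)$, which a.a.s. has few short cycles. For any $\varepsilon>0$, this a.a.s. gives a $\pm$ colouring whose radius-3 neighbourhood statistics are within $\varepsilon$ of those of $\operatorname{sign}X$. All counts below hold up to $O(\varepsilon n)$.

### The construction

Let $\beta_j$ be the probability that a vertex has exactly $j$ neighbours of the opposite sign. The eigenvector equation gives $\beta_3=0$, so the cut has $(\beta_1+2\beta_2)n/2$ edges. Also, $\beta_1+\beta_2$ is the probability that the three neighbours do not all agree, which is $\frac3{2\pi}\arccos\frac56$.

Following [3], let $H$ consist of the vertices with exactly two opposite neighbours and the cut edges between them. This graph is bipartite with maximum degree at most two. Let $6p_1n$ and $6p_3n$ be its numbers of components with one and three vertices.

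Delete $O(\varepsilon n)$ vertices from the large components of $H$, so that all components have bounded size. In each original component with one or three vertices, select the larger colour class. In every other component, select a colour class by a fair coin. This selects $(\beta_2/2+3p_1+3p_3)n$ vertices, split equally between the two signs by symmetry.

No cut edge joins two selected vertices. Flipping all of them therefore lowers the cut by at least their number. After rebalancing,
$$\operatorname{bw}(G(n,3))\le\Big(\frac3{4\pi}\arccos\frac56-3p_1-3p_3+O(\varepsilon)\Big)n.\tag{15}$$

### Estimating $p_1$ and $p_3$

Root the tree at $v$, and fix two neighbours $v_1,v_2$. Put
$$r_0=2X_v,\qquad r_i=-\sqrt2X_{v_i},\qquad \ell_i=r_i+r_0/4\qquad(i=1,2).$$
Inverting the covariance matrix shows that $(r_0,r_1,r_2)$ has density $\frac{\sqrt{27}}2(2\pi)^{-3/2}e^{-A/2}$, where
$$A=\tfrac{33}4r_0^2+12r_0(r_1+r_2)+6(r_1^2+r_1r_2+r_2^2).$$
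For $u\neq v$, let $\eta_u$ be half the difference of the values at the two children of $u$. By symmetry these variables are uncorrelated with each other and with the $r_i$. So they are independent $N(0,1/12)$ variables, independent of the $r_i$.

The children of $v_i$ have values $-\ell_i\pm\eta_{v_i}$. If $s_i:=|\eta_{v_i}|-\ell_i>0$, then exactly one child $u_i$ is positive. Its children have values $\sqrt2h_i\pm\eta_{u_i}$, where $h_i=s_i+r_i/4$. There are six choices of the sign of $v$ and the pair $\{v_1,v_2\}$, so
$$p_1=\mathbb P\big(r_0,r_1,r_2>0,\ \ |\eta_{v_i}|<\ell_i\ \ (i=1,2)\big),$$
$$p_3=\mathbb P\big(r_0,r_1,r_2,s_1,s_2>0,\ \ |\eta_{u_i}|<\sqrt2h_i\ \ (i=1,2)\big).$$

We use Jensen's inequality twice. First, applying it separately on $[0,\ell/2]$ and $[\ell/2,\ell]$ gives
$$\mathbb P(|\eta|<\ell)\ge\sqrt{6/\pi}\;\ell\sum_{\kappa\in\{1,7\}}e^{-\kappa\ell^2/2}.\tag{16}$$
Second, let $k$ be odd, let $P,T$ be quadratic forms on $\mathbb R_+^{k-2}$ with $P\ge0$ and $T$ positive definite, and let $\langle\cdot\rangle$ denote expectation over independent $\mathrm{Exp}(1)$ coordinates. Then
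$$\int_{\mathbb R_+^{k-2}}Pe^{-T/2}\ \ge\ \sqrt{\frac\pi2}\,\frac{(k-2)!!}{(k-1)!}\,\langle P\rangle\left(\frac{\langle PT\rangle}{k(k+1)\langle P\rangle}\right)^{-k/2}.\tag{17}$$
To see this, write each point as $t\omega$ with $\omega$ in the unit simplex, and integrate over $t$. The left side becomes $\sqrt{\pi/2}\,(k-2)!!\int PT^{-k/2}d\omega$, while $\langle P\rangle=(k-1)!\int P\,d\omega$ and $\langle PT\rangle=(k+1)!\int PT\,d\omega$. Now apply Jensen's inequality with weight $P\,d\omega$.

For $p_1$, (16) leads to four integrals, indexed by $\kappa_1,\kappa_2\in\{1,7\}$, with $k=5$, $P=\ell_1\ell_2$ and $T=A+\sum_i\kappa_i\ell_i^2$. Using $\langle r^j\rangle=j!$, we find
$$\langle P\rangle=\tfrac{13}8,\qquad\langle PA\rangle=\tfrac{2211}8,\qquad\langle P\ell_i^2\rangle=\tfrac{339}{32}.$$
So (17) gives
$$p_1\ge\frac{117\sqrt3}{256\pi^2}\big(6.104^{-5/2}+2\cdot7.408^{-5/2}+8.712^{-5/2}\big)>0.0023 .$$

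For $p_3$, each $s_i$ has conditional density $2\sqrt{6/\pi}\,e^{-6(\ell_i+s_i)^2}$. We take $k=7$, $P=h_1h_2$ and
$$T=A+12\sum_i(\ell_i+s_i)^2+2\sum_i\kappa_ih_i^2.$$
Here $\langle P\rangle=25/16$ and $\langle PT\rangle/\langle P\rangle=87.54+327+12.75(\kappa_1+\kappa_2)$. Hence
$$p_3\ge\frac{225\sqrt3}{64\pi^3}\big(7.858^{-7/2}+2\cdot9.224^{-7/2}+10.59^{-7/2}\big)>0.00035 .$$

Finally, $\frac3{4\pi}\arccos\frac56<0.13983$. The coefficient in (15) is therefore at most $0.13188+O(\varepsilon)$, which is below $0.132$ for small $\varepsilon$. This completes the proof of Theorem 1. ∎
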